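# Realization of Kuranishi charts by pseudoholomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kuranishi charts of moduli spaces of pseudoholomorphic immersions. Every smooth equivariant obstruction map allowed by the index theorem occurs. It occurs exactly, for a compatible almost complex structure, near any embedded symplectic surface of the right index (or a suitable covering of it) in any symplectic manifold of dimension at least six. In particular, every smooth map $\mathbb R^{q+8}\to\mathbb R^q$ is an obstruction map for lines in $\mathbb{CP}^3$. We also exhibit one symplectic six-manifold and one homology class whose complete moduli spaces of rational curves are precisely the non-empty, finite-dimensional, compact metrizable spaces. The proof writes a smooth function of arbitrarily many variables as the obstruction of a triangular Cauchy–Riemann system in two unknowns.

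## 1 Introduction

Many invariants in geometry are extracted from moduli spaces of solutions of elliptic equations. The basic structure theorem for these spaces goes back to Kuranishi [Ku]. Near each point, the moduli space is a quotient $s^{-1}(0)/H$, where $H$ is the stabilizer and $s\colon E\to F$ is a smooth equivariant map between finite-dimensional representations. For pseudoholomorphic curves, these charts underlie the virtual fundamental class [FO].

Diez and Rudolph [DR] derive such charts from a general normal form theorem and apply it to instantons, monopoles and pseudoholomorphic immersions. The normal form says nothing about $s$ beyond first order. They raise the problem of controlling its higher-order behavior, and they ask whether the instanton moduli space is always stratified by orbit types [DR, §§5.3, 6]. Behind both lies the question of which maps $s$ actually occur.

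*In this paper, we answer this question for pseudoholomorphic immersions: the index theorem is the only constraint.* The main results are the following.

- Let $\Sigma$ be an embedded symplectic surface of virtual dimension $d$ in a symplectic manifold of dimension at least six. Then every smooth map $\mathbb R^{q+d}\to\mathbb R^q$ is, on any given ball, the obstruction map for curves near $\Sigma$, for some compatible almost complex structure. The same holds equivariantly at the unbranched Galois coverings of $\Sigma$ (Theorem 5.2).
- A germ $s\colon E\to F$ with vanishing $1$-jet is the obstruction map of a pseudoholomorphic immersion if and only if $H$ is finite and $[E]-[F]$ is an even multiple of the regular representation (Corollary 5.3).
- On a small resolution of the quadric cone in $\mathbb{CP}^4$, every non-empty, finite-dimensional, compact metrizable space is the *entire* moduli space of genus zero stable maps in the class of the exceptional curve, for some compatible almost complex structure (Theorem 5.5).

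The closest earlier results are the universality theorems of Mnëv [Mn], Vakil [Va] and Kapovich and Millson [KM]. Vakil's "Murphy's law" shows that every singularity of finite type over $\mathbb Z$ appears, up to smooth factors, on a space of stable maps to some projective space. These theorems concern algebraic singularities, and the discrete data vary with the singularity. Here the manifold, the class and the genus are fixed, and the realization is exact in the $C^\infty$ category. In the opposite direction, Wendl [We] describes the linearized equation at multiple covers for *generic* almost complex structures; see also [DW].

If the dimension of the target may grow with $\dim E$, realizing $s$ is elementary: one lets $E$ consist of constant sections of a trivial bundle. The difficulty is to do it in a fixed dimension. An almost complex structure is then a function of, say, six variables, whereas $s$ may depend on any number of them. Finite superpositions of smooth functions of few variables cannot represent all smooth functions [VK]. A similar difficulty is familiar from the realization of vector fields by parabolic equations [PR, DP], from which we borrow the plan of first producing a large kernel and then designing the nonlinearity.

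Our construction expands $s$ in a Fourier series and assigns a thin annulus on the curve to each frequency. A linear term in the equation makes that frequency readable on its annulus and leaves no trace elsewhere. A nonlinear term reads the real part of the solution and adds the Fourier mode to its imaginary part, so that no annulus disturbs another.

The paper is organized as follows.

**Section 2.** We show that any linear form on a finite-dimensional space of solutions can be displayed on an annulus by a compactly supported solution of a second equation.

**Section 3.** We combine infinitely many annuli and realize an arbitrary smooth function.

**Section 4.** We pass to equivariant maps and to bundles over a closed surface, and check that the resulting equation is Hamiltonian.

**Section 5.** We prove the main theorems and apply them to lines in $\mathbb{CP}^3$ and to orbit types. We also answer the question about instantons in the negative, by an elementary example.

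**Section 6 and Appendix.** We list what remains open and collect the standard results that we use.

**Conventions.** Surfaces are closed, connected and oriented. We write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$ on functions, and $D=\{|z|<3\}$. Hermitian products are linear in the first argument. The real regular representation of $H$ is $\mathbb RH$. A sequence is *rapidly decreasing* if it is $O(k^{-r})$ for every $r$. We fix a smooth function $\kappa\colon\mathbb R\to[0,1]$ with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$.

## 2 Realization of a linear form

The variables of the obstruction map will be solutions of the equation $\bar\partial u=\alpha\bar u$. The antilinear term serves two purposes. It makes the solutions independent in a strong sense, and in Section 4 it will make the almost complex structure compatible with a symplectic form.

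**Lemma 2.1.** *Let $\alpha\neq0$ be a complex constant. Let $u_1,\dots,u_p$ be solutions of $\bar\partial u=\alpha\bar u$ on a disc, linearly independent over $\mathbb R$. Then the Wronskian $\det(\partial^iu_k)$, $0\le i<p$, is non-zero on an open dense subset.*

*Proof.* The $u_k$ satisfy $\partial\bar\partial u=|\alpha|^2u$, so they are real analytic. They are also independent over $\mathbb C$. Indeed, if $\sum c_ku_k=0$, then applying $\bar\partial$ and conjugating gives $\sum\bar c_ku_k=0$. Hence the real and imaginary parts of $(c_k)$ are real relations, and both vanish.

Put $\mathbf u=(u_1,\dots,u_p)$ and let $S_j(z)\subseteq\mathbb C^p$ be the span of the vectors $\partial^i\mathbf u(z)$, $i\ge j$. By analyticity, $S_j$ has its maximal rank $r_j$ on an open dense set. The sequence $r_j$ is non-increasing, so $r_j=r_{j+1}$ for some $j$. On a small disc, $S=S_j=S_{j+1}$ is then a smooth bundle. It is preserved by $\partial$. It is also preserved by $\bar\partial$, since $\bar\partial\partial^{i+1}\mathbf u=|\alpha|^2\partial^i\mathbf u$. Thus $S$ is a constant subspace. It contains $\bar\partial^j\partial^j\mathbf u=|\alpha|^{2j}\mathbf u$, so $S=\mathbb C^p$ by independence. Hence $r_0=p$.

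Suppose the Wronskian vanished identically. Then on some open set, and for some $r<p$, the vector $\partial^r\mathbf u$ would be a smooth combination of $\mathbf u,\dots,\partial^{r-1}\mathbf u$. So would all higher derivatives, contradicting $r_0=p$. $\square$

For the rest of this section and the next, $E$ is a real vector space of dimension $p$, and $x\mapsto u_x\in C^\infty(D)$ is a linear map such that the Wronskian of the image of a basis vanishes nowhere.

The next lemma is a form of the Lagrange identity for ordinary differential operators. It is also a simple instance of the algebraic solvability of underdetermined linear systems [Gr, §2.3.8].

**Lemma 2.2.** *Let $\ell\in E^*$, and let $\rho$ be a smooth function supported in $\{\frac12<|z|<1\}$. There are a smooth function $a$ and a linear family of smooth functions $w_x$, $x\in E$, all supported in $\operatorname{supp}\rho$, such that:*

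1. *$\bar\partial w_x=a\,\bar u_x$;*
2. *$a=0$ and $zw_x=\ell(x)$ on the interior of $\{\rho=1\}$;*
3. *$\|a\|_{C^r}+\sup_{|x|\le1}\|w_x\|_{C^r}\le C_r|\ell|\,\|\rho\|_{C^{r+p}}$, with $C_r$ independent of $\ell$ and $\rho$.*

*Proof.* The matrix $(\bar\partial^i\bar u_k)$ is invertible. Hence there are smooth functions $q_i$ with $\bar\partial^p\bar u_x=\sum_{i<p}q_i\bar\partial^i\bar u_x$ for all $x$. For functions $c_0,\dots,c_{p-1}$, put $w_x=\sum_{i<p}c_i\bar\partial^i\bar u_x$. With $c_{-1}=0$, we have
$$
\bar\partial w_x=\sum_{i<p}\bigl(\bar\partial c_i+c_{i-1}+q_ic_{p-1}\bigr)\,\bar\partial^i\bar u_x .\tag{2.1}
$$
Given $\Psi=c_{p-1}$, define $c_{p-2},\dots,c_0$ successively by requiring that the coefficients with $i\ge1$ in (2.1) vanish. Let $a$ be the coefficient with $i=0$. Then (1) holds, and $a$ and $w_x$ are obtained from $\Psi$ by linear differential operators of order at most $p$.

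On $D\setminus\{0\}$ there are unique functions $c_i^\ell$ with $\sum c_i^\ell\bar\partial^i\bar u_x=\ell(x)/z$ for all $x$. The right-hand side is holomorphic, so all coefficients in (2.1) vanish for them. Thus $\Psi=c^\ell_{p-1}$ produces $a=0$ and $w_x=\ell(x)/z$. The choice $\Psi=\rho\,c^\ell_{p-1}$ has all the required properties. $\square$

## 3 Realization of a nonlinear function

We now add a nonlinear term to the equation for $w$. The failure to solve the new equation with compact support will be a multiple of the fixed function
$$
\vartheta(z)=\frac{i\,\kappa'(|z|)}{2|z|}.
$$
By the mean value property, every holomorphic function $\phi$ on $D$ satisfies
$$
\int_D\phi\,\vartheta\,dA=-i\pi\,\phi(0).\tag{3.1}
$$

**Proposition 3.1.** *Let $\sigma=\ell_0+\sigma_{\rm per}$, where $\ell_0\in E^*$ and $\sigma_{\rm per}\colon E\to\mathbb R$ is smooth and periodic with respect to a lattice. There exist*

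- *a smooth function $a(z)$ and smooth functions $f(z,w)$, $g(z,w)$ on $D\times\mathbb C$, all vanishing for $|z|\ge1$,*
- *a linear family $w_x$ and a smooth family $w_x'$ of smooth functions supported in $\{|z|\le2\}$,*

*such that, for all $x\in E$ and $t\in\mathbb R$,*
$$
\bar\partial w_x=a\,\bar u_x,\qquad 
\bar\partial w'_x=f(z,w_x)+\sigma(x)\,\vartheta,\qquad 
f(z,w_x+tw'_x)=f(z,w_x).\tag{3.2}
$$
*Moreover:*

1. *$af=0$ and $\partial g/\partial w=\bar f$.*
2. *$f=f_{\rm lin}+f_{\rm per}$ and $g=g_{\rm lin}+g_{\rm per}$, where $f_{\rm lin}$ is real linear and $g_{\rm lin}$ is real quadratic in $w$. The functions $f_{\rm per}$, $g_{\rm per}$ and their first derivatives in $w,\bar w$ are bounded. The first derivatives of $g_{\rm per}$ in $z,\bar z$ are $O(1+|w|)$.*
3. *Formula (3.2) and statement (1) remain true for $\ell_0,f_{\rm lin},g_{\rm lin}$ in place of $\sigma,f,g$, with the same $a$ and $w_x$ and a different $w'_x$.*

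*Proof.* List the frequencies of $\sigma_{\rm per}$ as $\ell_1,\ell_2,\dots\in E^*$ in order of increasing length. Then $|\ell_k|=O(k)$, and
$$
\sigma(x)=\sum_{k\ge0}\varphi_k(\ell_k(x)),\qquad \varphi_0(\tau)=\tau,\qquad \varphi_k(\tau)=A_k\cos\tau+B_k\sin\tau\quad(k\ge1).
$$
The sequence $c_k=|A_k|+|B_k|$ is rapidly decreasing. For large $k$, write $c_k+2^{-k}=k^{-\omega_k}$, so that $\omega_k\to\infty$, and put $\varepsilon_k=k^{-\sqrt{\omega_k}}$. For the remaining $k$, put $\varepsilon_k=1$. Then
$$
\varepsilon_k\ \text{ and }\ c_k\varepsilon_k^{-r}\ \text{ are rapidly decreasing, for every } r.\tag{3.3}
$$

Choose disjoint closed intervals $I_k\subset(\frac12,1)$, $k\ge0$, of length at least $c(k+1)^{-2}$. Choose functions $\rho_k$ and $b_k$ supported in $I_k$, with $\rho_k=1$ near $\operatorname{supp}b_k$ and $\int 2r\,b_k(r)\,dr=1$. This can be done so that each $C^r$ norm of $\rho_k$ and $b_k$ grows polynomially in $k$.

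Apply Lemma 2.2 to $\ell_k$ and $\rho_k(|z|)$, and call the results $a^k$ and $w^k_x$. Put
$$
a=\sum_k\varepsilon_ka^k,\qquad w_x=\sum_k\varepsilon_kw_x^k .
$$
By (3.3) and Lemma 2.2(3), these series converge in $C^\infty$. We have $\bar\partial w_x=a\bar u_x$, and
$$
a=0,\qquad zw_x=\varepsilon_k\ell_k(x)\qquad\text{whenever }|z|\in\operatorname{supp}b_k.\tag{3.4}
$$

Let $\tilde\varphi_k$ be the primitive of $\varphi_k$ given by $\tau^2/2$ for $k=0$ and by $A_k\sin\tau-B_k\cos\tau$ for $k\ge1$. Define
$$
f(z,w)=i\sum_kb_k(|z|)\,\varphi_k\Bigl(\frac{\operatorname{Re}(zw)}{\varepsilon_k}\Bigr),\qquad
g(z,w)=-\frac{2i}{z}\sum_k\varepsilon_kb_k(|z|)\,\tilde\varphi_k\Bigl(\frac{\operatorname{Re}(zw)}{\varepsilon_k}\Bigr).
$$
A derivative of order $r$ of the $k$-th term is bounded, for $k\ge1$, by a polynomial in $k$ times $c_k\varepsilon_k^{-r}(1+|w|)^r$. No factor $|w|$ arises from derivatives in $w,\bar w$. By (3.3), both series converge with all derivatives, uniformly on compact sets. Taking the terms with $k=0$ as $f_{\rm lin}$ and $g_{\rm lin}$, we obtain (1) and (2).

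Finally, put
$$
W_x(r)=\sum_k\varphi_k(\ell_k(x))\int_0^r2r'\,b_k(r')\,dr',\qquad w'_x(z)=\frac{i\,\kappa(|z|)\,W_x(|z|)}{z}.
$$
The function $W_x$ is real and smooth in $(x,r)$. It vanishes for $r\le\frac12$ and equals $\sigma(x)$ for $r\ge1$. Since $zw'_x$ is imaginary, the third identity in (3.2) holds. For any function $\Theta$ of one variable, $\bar\partial(\Theta(|z|)/z)=\Theta'(|z|)/2|z|$. Therefore
$$
\bar\partial w'_x=i\sum_kb_k(|z|)\,\varphi_k(\ell_k(x))+\sigma(x)\vartheta .
$$
By (3.4), the first term is $f(z,w_x)$. This proves (3.2). Keeping only the term $k=0$ in $f$, $g$ and $W_x$ proves (3). $\square$

## 4 Realization of an equivariant map

### 4.1 Reductions

As a set, $s^{-1}(0)$ forgets most of the information in $s$. We therefore fix a strong meaning for the statement that $s$ is an obstruction map.

**Definition 4.1.** Let $H$ be a finite group and $\Phi\colon\mathcal X\to\mathcal Y$ a smooth $H$-equivariant Fredholm map between Banach representations. Let $E,F$ be finite-dimensional representations, $V\subseteq E$ an invariant open set, and $s\colon V\to F$ a smooth equivariant map. We call $(V,E,F,H,s)$ a *reduction* of $\Phi$ if there are an equivariant linear injection $\lambda\colon F\to\mathcal Y$ and an equivariant embedding $\iota\colon V\to\mathcal X$ such that:

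1. $\Phi\circ\iota=\lambda\circ s$;
2. $\Phi$ is transverse to $\lambda(F)$ along $\iota(V)$, and $\iota(V)$ is open in $\Phi^{-1}(\lambda(F))$.

This is the usual construction of a Kuranishi chart from an obstruction space $\lambda(F)$. The map $\iota$ identifies $s^{-1}(0)$ with an open subset of $\Phi^{-1}(0)$, and it identifies the kernels and cokernels of the derivatives. If $s(0)=0$ and $ds(0)=0$, then $\lambda(F)$ is a complement of the image of $d\Phi$ at $\iota(0)$. For this complement, the obstruction map of [DR, §5.1] is $s$, up to an equivariant change of coordinates in $E$.

### 4.2 A triangular Cauchy–Riemann system

Let $\Sigma$ be a Riemann surface, and let $\pi\colon\tilde\Sigma\to\Sigma$ be a connected unbranched Galois covering with finite group $H$. The identity covering is allowed. Let $L$ be a holomorphic line bundle with $\deg L>-\chi(\Sigma)$, and let $N'\neq0$ be a sum of holomorphic line bundles of negative degree. Put $N=L\oplus N'$, and write its elements as $\xi=(u,v)$.

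Fix a small coordinate disc $D_0\subset\Sigma$, holomorphic frames of $L$ and $N'$ over $D_0$, and Hermitian metrics for which these frames are orthonormal. Fix an antilinear bundle map $u\mapsto\alpha\bar u$ from $L$ to $\Lambda^{0,1}\otimes L$ whose coefficient $\alpha$ is a non-zero constant on $D_0$. Set
$$
E_0=\{u\in\Gamma(\pi^*L):\bar\partial u=\alpha\bar u\},\qquad F_0=H^1(\tilde\Sigma,\pi^*N').
$$
By (A1) of the Appendix, the operator defining $E_0$ is surjective, and $\bar\partial$ is injective on $\pi^*N'$. We write $u_x$ for the section $x\in E_0$.

A smooth fiber-preserving map $Y\colon N\to\Lambda^{0,1}\otimes N$ defines an $H$-equivariant Fredholm map
$$
\Phi_Y\colon W^{1,4}(\pi^*N)\to L^4(\Lambda^{0,1}\otimes\pi^*N),\qquad\Phi_Y(\xi)=\bar\partial\xi-Y(\xi).
$$

**Definition 4.2.** Let $h$ be a Hermitian metric on $N$. A smooth fiber-preserving map $G\colon N\to\Lambda^{1,0}$ is a *Hamiltonian* for $Y$ if $\partial G/\partial\xi^j=\sum_kh_{j\bar k}\overline{Y^k}$ in local frames.

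Every $G$ determines a unique $Y$, and $Y$ depends linearly on $G$ over $\mathbb R$.

**Theorem 4.3.** *Let $S\colon E_0\to F_0$ be smooth and equivariant, and let $U\subset E_0$ be bounded, open and invariant. There is a map $Y$ such that $(U,E_0,F_0,H,S)$ is a reduction of $\Phi_Y$, with $\iota(U)$ bounded in $C^0$. Moreover, $Y$ has a Hamiltonian $G$ for some metric $h$, and*
$$
|Y|+|d_\xi G|\le C(1+|\xi|),\qquad |G|+|d_zG|\le C(1+|\xi|^2).\tag{4.1}
$$

*Proof. Step 1: the obstruction space.* Choose a sheet $\tilde D_0$ over $D_0$. Restriction to $\tilde D_0$ is injective on $E_0$, by (A1). By Lemma 2.1, the Wronskian of a real basis of $E_0$ is non-zero on an open dense set $O\subseteq\tilde D_0$.

By Serre duality, the real dual of $F_0$ is $H^0(K_{\tilde\Sigma}\otimes\pi^*N'^*)$. A non-zero element of this space cannot vanish on an open set. We can therefore choose, one after another, distinct points $z_j\in O$ and unit vectors $e_j$ such that the functionals $\phi\mapsto\operatorname{Re}\phi(z_j)(e_j)$ form a basis of $F_0$.

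Take disjoint discs $D_j\subset O$ centered at the $z_j$. Identify each with $D$ by a translation and a dilation, and also with its image in $\Sigma$. Regard $e_j$ as a constant section. By (3.1), the forms
$$
\vartheta_j=\vartheta(z)\,e_j\,d\bar z,\qquad\text{supported in }D_j\subset\tilde\Sigma,
$$
represent a basis of $F_0$, with a suitable sign convention for the duality pairing. Let $r_j$ be the dual basis, and put
$$
\lambda(y)=\frac1{|H|}\sum_j\sum_{\gamma\in H}r_j(\gamma^{-1}y)\,\gamma\vartheta_j .
$$
The map $\lambda$ is equivariant, and $\lambda(y)$ represents the class $y$.

*Step 2: the equation.* Choose smooth periodic functions $\sigma_j$ on $E_0$ that agree with $r_j\circ S/|H|$ on $U$. Apply Proposition 3.1 to $\sigma_j$ on $D_j$, and label the results by $j$. For a small $t>0$, define $Y$ over $D_j\subset\Sigma$ by
$$
Y(u,v)=\Bigl(\alpha\bar u,\ \bigl(a_j\bar u+t f_j(z,\langle v,e_j\rangle)\bigr)e_j\Bigr)d\bar z .\tag{4.2}
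$$
Elsewhere put $Y(u,v)=(\alpha\bar u,0)$. Define
$$
v_x=\sum_j\sum_{\gamma\in H}\gamma\Bigl(\bigl(w_{j,\gamma^{-1}x}+t\,w'_{j,\gamma^{-1}x}\bigr)e_j\Bigr),\qquad\iota(x)=(u_x,v_x).
$$
The summands have disjoint supports. The map $\iota$ is equivariant, and it is an embedding because its first component is the identity of $E_0$. On the sheet $\gamma D_j$, the section $u_x$ looks like $u_{\gamma^{-1}x}$ on $D_j$. Hence (3.2) gives, for $x\in U$,
$$
\Phi_Y(\iota(x))=t\sum_{j,\gamma}\sigma_j(\gamma^{-1}x)\,\gamma\vartheta_j=t\,\lambda(S(x)).\tag{4.3}
$$

*Step 3: there are no other solutions.* The linear map $(v,y)\mapsto\bar\partial v-\lambda(y)$ is an isomorphism from $W^{1,4}(\pi^*N')\oplus F_0$ onto $L^4(\Lambda^{0,1}\otimes\pi^*N')$. It does not depend on $t$. The $f_j$ are uniformly Lipschitz in $w$. So for small $t$ and every fixed $u$, the map
$$
(v,y)\longmapsto\bar\partial v-\sum_j\bigl(a_j\bar u+tf_j(z,\langle v,e_j\rangle)\bigr)e_j\,d\bar z-\lambda(y)\tag{4.4}
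$$
is injective and has invertible derivative. Here the coefficients are pulled back to all sheets.

If $\Phi_Y(u,v)\in\lambda(F_0)$, then $u=u_x$ for some $x\in E_0$. If $x\in U$, then (4.3) and the injectivity of (4.4) force $v=v_x$. Thus $\iota(U)$ is open in $\Phi_Y^{-1}(\lambda(F_0))$. Transversality follows from the surjectivity of the operator on $\pi^*L$ and the invertibility of the derivative of (4.4). So we have a reduction, with injection $t\lambda$.

*Step 4: the Hamiltonian.* Over $D_j$, define $h$ by
$$
|\xi|_h^2=|u|^2+\bigl|v-\alpha^{-1}a_ju\,e_j\bigr|^2 .
$$
Elsewhere let $h$ be the orthogonal sum of the given metrics. Let $\dot\xi=(\dot u,\dot v)$ be a vertical vector. Since $a_jf_j=0$, formula (4.2) gives
$$
h(\dot\xi,Y)=\bigl(\bar\alpha u\,\dot u+t\bar f_j\,\langle\dot v,e_j\rangle\bigr)dz .
$$
Therefore
$$
G=\tfrac12\langle u,\alpha\bar u\rangle+t\sum_jg_j(z,\langle v,e_j\rangle)\,dz
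$$
is a Hamiltonian for $Y$. The bounds (4.1) follow from Proposition 3.1(2). $\square$

**Remark 4.4.** Suppose that $H$ is trivial and that $S=S_{\rm lin}+S_{\rm per}$ is the sum of a linear and a periodic map. Then we can take $\sigma_j=r_j\circ S$, and Steps 2–4 hold with $U=E_0$, for all small $t$. In abbreviated notation,
$$
Y=\mathbf a\xi+tf_{\rm lin}(v)+tf_{\rm per}(v),\qquad \mathbf a\xi=(\alpha\bar u,a\bar u).
$$
Each of the three terms has a Hamiltonian for the same metric $h$, which does not depend on $t$. Put $w_x=\sum_jw_{j,x}e_j$. By Proposition 3.1(3),
$$
a\bar u_x=\bar\partial w_x,\qquad[f_{\rm lin}(w_x)]=-S_{\rm lin}(x)\in F_0.\tag{4.5}
$$

## 5 Moduli spaces

Let $(M,\omega)$ be a symplectic manifold with a compatible almost complex structure $J$. The *moduli space of immersions* of a surface $\tilde\Sigma$ consists of the pairs $(j,\phi)$, where $j$ is a complex structure on $\tilde\Sigma$ and $\phi$ is a $(j,J)$-holomorphic immersion, modulo reparametrization. By a *Kuranishi chart* of this space we mean a reduction of the Cauchy–Riemann equation on a slice, in an equivariant trivialization of the bundle in which the equation takes values.

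### 5.1 Kuranishi charts

Given $Y$ as in Section 4, let $J_Y$ be the almost complex structure on $N$ whose $(1,0)$-forms are spanned, in holomorphic frames, by $dz$ and $\theta^j=d\xi^j-Y^jd\bar z$. The projection $N\to\Sigma$ is $J_Y$-holomorphic.

An immersion $\tilde\Sigma\to N$ whose projection is $C^1$-close to $\pi$ is a reparametrized section of $\pi^*N$. Two sections differ by a reparametrization if and only if they differ by an element of $H$. Hence the pairs consisting of a complex structure $j$ and a section $\xi$ form a slice. The projection of the Cauchy–Riemann equation to $T\Sigma$ depends only on $j$. It vanishes exactly at the pulled-back complex structure, and does so transversally. There the remaining, vertical, part of the equation is $\Phi_Y(\xi)=0$. So every reduction of $\Phi_Y$ is a Kuranishi chart for $J_Y$.

The next lemma is the familiar coupling form construction for Hamiltonian perturbations; compare [MS2, Chapter 8].

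**Lemma 5.1.** *Let $\Omega_0$ be a closed real $(1,1)$-form on an open subset of the holomorphic bundle $N$. Suppose that it restricts to $i\sum h_{j\bar k}d\xi^j\wedge d\bar\xi^k$ on each fiber. If $G$ is a Hamiltonian for $Y$, regarded as a $1$-form on $N$, then $\Omega_0-d(iG-i\bar G)$ is $J_Y$-invariant.*

*Proof.* Substitute $d\xi^j=\theta^j+Y^jd\bar z$, and write $G=G_1\,dz$. With respect to $J_Y$, the $(2,0)$-part of $\Omega_0$ is $i\sum h_{j\bar k}\overline{Y^k}\,\theta^j\wedge dz$. That of $dG$ is $\sum(\partial G_1/\partial\xi^j)\,\theta^j\wedge dz$, and that of $d\bar G$ is zero. These contributions cancel. $\square$

We will shrink the fibers by a factor $\mu>0$, putting
$$
Y_\mu(\xi)=\mu Y(\xi/\mu),\qquad G_\mu(\xi)=\mu^2G(\xi/\mu).
$$
Then $G_\mu$ is a Hamiltonian for $Y_\mu$, and the maps $\Phi_Y$ and $\Phi_{Y_\mu}$ have the same reductions.

**Theorem 5.2 (Realization).** *Let $(M,\omega)$ be a symplectic manifold of dimension $2n\ge6$. Let $\Sigma\subset M$ be an embedded symplectic surface, and put*
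$$
d=(n-3)\chi(\Sigma)+2\langle c_1(M),[\Sigma]\rangle .
$$
*Let $\pi\colon\tilde\Sigma\to\Sigma$ be a connected unbranched Galois covering with finite group $H$. Let $E,F$ be finite-dimensional real representations of $H$ with*
$$
[E]-[F]=d\,[\mathbb RH].
$$
*Let $s\colon E\to F$ be any smooth equivariant map, and let $V\subset E$ be a bounded invariant open set.*

*Then there is an $\omega$-compatible almost complex structure $J$ for which $(V,E,F,H,s)$ is a Kuranishi chart of the moduli space of $J$-holomorphic immersions of $\tilde\Sigma$ homotopic to $\pi$. Outside any prescribed neighborhood of $\Sigma$, the structure $J$ can be taken equal to a given compatible structure. If $H$ is trivial, the curves in the chart are embedded.*

*Proof.* Give $\Sigma$ a complex structure inducing the orientation of $\omega$. The symplectic normal bundle has complex rank $n-1\ge2$. For every sufficiently large value of $\deg L$, it is therefore smoothly isomorphic to a bundle $N=L\oplus N'$ as in Section 4.2. The index of a Cauchy–Riemann operator on $N$ is $d$. By (A2),
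$$
[E_0]=(2\deg L+\chi(\Sigma))[\mathbb RH],\qquad[E_0]-[F_0]=d\,[\mathbb RH].
$$
Take $\deg L$ so large that $E_0\cong E\oplus W$ for some representation $W$. Then $F_0\cong F\oplus W$.

Apply Theorem 4.3 to $S=s\oplus\mathrm{id}_W$ and $U=V\times B$, where $B$ is an invariant ball in $W$. The map $S$ is transverse to $F$, and $S^{-1}(F)=E$. Restricting $\lambda$ to $F$ and $\iota$ to $V$ shows that $(V,E,F,H,s)$ is a reduction of $\Phi_Y$.

It remains to transplant $J_Y$ to $M$. The form $\Omega_0=\omega|_\Sigma+i\partial\bar\partial|\xi|_h^2$ is Kähler near the zero section. By (A3), a neighborhood of the zero section in $(N,\Omega_0)$ is symplectomorphic to a neighborhood of $\Sigma$ in $M$. Put $\beta_\mu=iG_\mu-i\bar G_\mu$ and $\Omega_\mu=\Omega_0-d\beta_\mu$. By (4.1),
$$
|Y_\mu|+|d\beta_\mu|\le C(\mu+|\xi|),\qquad|\beta_\mu|\le C(\mu^2+|\xi|^2).
$$
Fix a small $r_0$, and let $\mu\le r_0$. On $\{|\xi|<r_0\}$, all convex combinations of $\Omega_0$ and $\Omega_\mu$ are uniformly non-degenerate and tame $J_{Y_\mu}$. By Lemma 5.1, $J_{Y_\mu}$ is compatible with $\Omega_\mu$.

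The Moser vector field of the segment from $\Omega_\mu$ to $\Omega_0$ has size $O(r_0^2)$. Its flow therefore embeds $(\{|\xi|<r_0/2\},\Omega_\mu)$ symplectically into $(\{|\xi|<r_0\},\Omega_0)$, and hence into $M$. Push $J_{Y_\mu}$ forward, and extend it from the image of $\{|\xi|\le r_0/4\}$ to a compatible structure on $M$ with the prescribed values far from $\Sigma$. For small $\mu$, all the sections $\mu\,\iota(x)$, $x\in V$, lie in $\{|\xi|<r_0/8\}$. So the chart is unaffected by the extension. $\square$

**Corollary 5.3 (Classification).** *Fix $n\ge3$. Let $H$ be a compact Lie group, and let $s\colon(E,0)\to(F,0)$ be a smooth equivariant germ between finite-dimensional representations, with $ds(0)=0$. The following are equivalent:*

1. *The germ $s$ is an obstruction map of a $J$-holomorphic immersion with stabilizer $H$, in some closed symplectic $2n$-manifold with compatible $J$.*
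2. *The group $H$ is finite, and $[E]-[F]=d\,[\mathbb RH]$ for an even integer $d$.*

*Proof.* Assume (1). The stabilizer of an immersion is finite and acts freely on the domain [CMM, Lemma 3.1]. The spaces $E$ and $F$ are the kernel and cokernel of the normal Cauchy–Riemann operator. This operator is pulled back from the quotient surface, where its index is even. Now (A2) gives (2).

Assume (2). Choose a surface $\Sigma$ whose fundamental group surjects onto $H$, and a holomorphic bundle $N\to\Sigma$ of rank $n-1$ and index $d$. Extend $s$ to $E$ by an invariant cutoff, and apply Theorem 5.2 to the zero section in the Kähler manifold $\mathbb P(N\oplus\mathcal O)$. The curve $\iota(0)$ has stabilizer $H$. $\square$

**Remark 5.4.** Theorem 5.2 is false in dimension four. There the normal bundle is a line bundle, and (A1) bounds the dimension of the kernel in terms of its degree.

### 5.2 The entire moduli space

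Theorem 5.2 controls an open subset of the moduli space. We now give a setting in which all of it can be prescribed.

Let $N_0=\mathcal O(-1)\oplus\mathcal O(-1)\to\mathbb{CP}^1$, with its standard metric $h_0$, and let $M=\mathbb P(N_0\oplus\mathcal O)$. This manifold embeds in $\mathbb{CP}^1\times\mathbb{CP}^4$ as a small resolution of the quadric cone. Let $\omega$ be the restriction of the sum of the Fubini–Study forms, normalized so that lines have area one. On $N_0$,
$$
\omega=\omega_{\rm FS}+i\partial\bar\partial\psi,\qquad\psi=\tfrac1{2\pi}\log(1+|\xi|^2_{h_0}).
$$
Let $A$ be the class of the zero section. We write $\overline{\mathcal M}(A,J)$ for the space of unmarked genus zero stable maps in the class $A$.

The form $\omega$ is integral and $\omega(A)=1$. So for every $J$ tamed by $\omega$, or by a cohomologous symplectic form, each element of $\overline{\mathcal M}(A,J)$ is a single, simple sphere.

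**Theorem 5.5.**

1. *Let $\sigma\colon\mathbb R^{2k}\to\mathbb R^{2k}$, $k\ge1$, be smooth and equal to the identity outside a compact set. There is an $\omega$-compatible $J$ for which $\sigma$, restricted to a large ball, is a Kuranishi chart covering all of $\overline{\mathcal M}(A,J)$.*
2. *A topological space is homeomorphic to $\overline{\mathcal M}(A,J)$ for some $\omega$-compatible $J$ if and only if it is non-empty, compact, metrizable and of finite covering dimension.*

*Proof. Step 1: the model equation.* The forms $z_0^k,z_1^k$ give an exact sequence
$$
0\to\mathcal O(-k-1)\to N_0\to\mathcal O(k-1)\to0 .
$$
Put $L=\mathcal O(k-1)$ and $N'=\mathcal O(-k-1)$. In a smooth splitting, the holomorphic structure of $N_0$ is $(u,v)\mapsto(\bar\partial u,\bar\partial v-\eta u)$ for some $\eta$. Replacing $\eta$ by $T\eta$ with $T>0$ gives an isomorphic bundle.

Since $H^0(N_0)=H^1(N_0)=0$, the map $u\mapsto[\eta u]$ is an isomorphism $H^0(L)\to F_0$. Choose $\alpha$ so small that, for all $\tau\in[0,1]$, the same formula defines an isomorphism
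$$
\delta_\tau\colon\{u:\bar\partial u=\tau\alpha\bar u\}\to F_0 .
$$
Write $\delta=\delta_1$, and identify $E_0$ with $\mathbb R^{2k}$.

Extend $\sigma-\mathrm{id}$ periodically from a large cube, and let $\hat\sigma$ be the identity plus this extension. The extension has the same supremum as $\sigma-\mathrm{id}$. So if the cube is large enough, $\hat\sigma$ has the same zeros as $\sigma$, and it agrees with $\sigma$ on a ball containing them.

Apply Remark 4.4 to $S=-\delta\circ\hat\sigma$. We obtain a map $Y$ such that the zeros of $\Phi_Y$ are exactly the sections $\iota(x)$ with $\sigma(x)=0$. They form a bounded set in $C^0$.

*Step 2: a path of injective linear operators.* We connect the linear part $\mathbf a\xi+tf_{\rm lin}(v)$ of $Y$ to $T\eta u$ along three segments:
$$
\begin{aligned}
&\text{(i)}\quad\ \ \mathbf a\xi+t\bigl((1-\tau)f_{\rm lin}(v)+\tau\eta u\bigr),&&\tau\text{ from }0\text{ to }1,\\
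&\text{(ii)}\quad\ \mathbf a\xi+t'\eta u,&&t'\text{ from }t\text{ to }T,\\
&\text{(iii)}\quad\tau\,\mathbf a\xi+T\eta u,&&\tau\text{ from }1\text{ to }0.
\end{aligned}
$$
We claim that, for $t$ small and $T$ large, $\bar\partial$ minus each of these maps is injective. Let $(u,v)$ lie in the kernel.

In case (i), $u=u_x$ for some $x$. By (4.5) and the injectivity of $\bar\partial$ on $N'$, we have $v=w_x+O(t|x|)$. Take the class of the equation for $v$ in $F_0$. By (4.5) again, this gives $t\delta x=O(t^2|x|)$. Hence $x=0$, and then $v=0$.

In case (ii), the class of the equation gives $t'\delta x=0$. In case (iii), it gives $T\delta_\tau u+\tau[a\bar u]=0$, so $u=0$ when $T$ is large. In both cases $v=0$ follows.

Reparametrize the path smoothly as $B_\tau$, $\tau\in[0,1]$. The complex linear map $\xi\mapsto(0,\eta u)$ has the Hamiltonian $h(\xi,(0,\eta u))$. So by Remark 4.4, each $B_\tau$ has a quadratic Hamiltonian $Q_\tau$ for the fixed metric $h$.

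*Step 3: interpolation at infinity.* For large $R$, put $\tau_R(r)=1-\kappa(\log r/\log R)$ and
$$
G^R=Q_{\tau_R(|\xi|)}(\xi)+t\,\kappa(|\xi|/R)\,g_{\rm per}.
$$
The corresponding map $Y^R$ equals $Y$ for $|\xi|\le R$ and equals $T\eta u$ for $|\xi|\ge R^2$. Uniformly in $R$,
$$
Y^R(\xi)=B_{\tau_R(|\xi|)}\xi+O(|\xi|/\log R)+O(1).
$$

We claim that for large $R$ every zero of $\Phi_{Y^R}$ satisfies $\sup|\xi|<R$. Otherwise there are $R_i\to\infty$ and zeros $\xi_i$ with $m_i=\sup|\xi_i|\ge R_i$. The sections $\xi_i/m_i$ are bounded in $W^{1,4}$. After passing to a subsequence, they converge uniformly to some $\zeta\ne0$, and $\tau_{R_i}(m_i)$ converges to some $\tau$.

At a point where $\zeta\neq0$, the difference $\log|\xi_i|-\log m_i$ stays bounded. So $\tau_{R_i}(|\xi_i|)\to\tau$ there. By dominated convergence, $\bar\partial\zeta=B_\tau\zeta$, contradicting Step 2.

Fix such an $R$, large enough that the sections in the chart of Step 1 also satisfy $\sup|\xi|<R$. Then $\Phi_{Y^R}$ and $\Phi_Y$ have the same zeros, and $\sigma$ is a reduction of both.

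*Step 4: the almost complex structure.* Identify $N$, with the holomorphic structure given by $T\eta$, with $N_0$. The structure $J_\mu$ defined by $Y^R_\mu$ is the standard one outside $\{|\xi|\le\mu R^2\}$, so it extends to $M$. It converges uniformly to the standard structure as $\mu\to0$.

For small $r_0$, put $c=1-\kappa(\log|\xi|_{h_0}/\log r_0)$ and
$$
\Omega_0=\omega+i\partial\bar\partial\bigl(c\,(|\xi|_h^2-\psi)\bigr).
$$
On the support of $c$, this form differs by $O(1/|\log r_0|)$ from a convex combination of $\omega$ and $\omega_{\rm FS}+i\partial\bar\partial|\xi|_h^2$. So it is Kähler. Near the zero section it restricts to the flat metric $h$ on each fiber.

Apply Lemma 5.1, in holomorphic frames of $N_0$, to the compactly supported Hamiltonian $G^R_\mu-Q_1$. For small $\mu$, we obtain a $J_\mu$-invariant closed form that is cohomologous to $\Omega_0$ and $C^0$-close to it. This form is compatible with $J_\mu$. By Moser's theorem, it is the pullback of $\omega$ under a diffeomorphism isotopic to the identity. Let $J$ be the image of $J_\mu$ under this diffeomorphism.

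It remains to list the $J_\mu$-holomorphic spheres in the class $A$. The projection to $\mathbb{CP}^1$ is holomorphic, so each of them is a section. Near the divisor at infinity $D_\infty$, the structure is standard. We have $A\cdot D_\infty=0$, whereas every curve contained in $D_\infty$ has positive intersection number with it. By positivity of intersections, our spheres avoid $D_\infty$. They are therefore the zeros of $\Phi_{Y^R_\mu}$. This proves (1).

*Step 5: proof of (2).* Let $K$ be a space as in (2). By the Menger–Nöbeling theorem, it embeds in some $\mathbb R^{2k}$, and we may assume $0\in K$. Choose a smooth function $\varrho\ge0$ with zero set $K$ and $\varrho=1$ outside a compact set. Apply (1) to $\sigma(x)=\varrho(x)x$.

Conversely, $\overline{\mathcal M}(A,J)$ is compact and Hausdorff by Gromov compactness. It consists of simple spheres, so its Kuranishi charts embed it locally in Euclidean spaces. Hence it is metrizable and finite-dimensional. For the standard structure it consists of one regular curve. The Gromov–Witten invariant is therefore $1$, and the space is never empty. $\square$

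### 5.3 Application: Lines in projective space

For the standard complex structure on $\mathbb{CP}^3$, the curves of degree one form a Grassmannian of real dimension $8$. By Theorem 5.2, every smooth map $\mathbb R^{q+8}\to\mathbb R^q$ is, on any given ball, an obstruction map for curves of degree one, for some structure compatible with the Fubini–Study form. The next statement applies in particular to this case.

**Corollary 5.6.** *Let $\Sigma$ be an embedded symplectic surface in a symplectic manifold of dimension at least six. Every compact metrizable space $K$ of finite covering dimension is homeomorphic to an open and closed subset of the moduli space of embedded $J$-holomorphic curves homotopic to $\Sigma$, for some compatible $J$.*

*Proof.* Embed $K$ in $\mathbb R^p$ with $p>d$, and let $\varrho$ be a smooth function with zero set $K$. Apply Theorem 5.2 to $s=(\varrho,0,\dots,0)\colon\mathbb R^p\to\mathbb R^{p-d}$ on a ball containing $K$. The resulting open subset is compact, hence closed. $\square$

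**Remark 5.7.** Virtual fundamental classes are constructed in Čech-type homology theories; see, for example, [Pa]. This is necessary already for lines in $\mathbb{CP}^3$. Let $K\subset\mathbb R^9$ be the sevenfold suspension of the Warsaw circle. Choose $s\colon\mathbb R^9\to\mathbb R$ with zero set $K$ and with opposite signs on the two components of the complement. Under Alexander duality, the localized Euler class of this chart corresponds to the sign of $s$. So it is non-zero, although the singular homology $H_8(K;\mathbb Q)$ vanishes.

### 5.4 Application: Orbit types

A partition into orbit types is a stratification in the sense of [DR, Appendix B] only if its pieces are manifolds and it satisfies the *frontier condition*: a piece that meets the closure of another piece is contained in that closure.

For pseudoholomorphic immersions, Corollary 5.6 shows that the pieces need not be manifolds. The frontier condition also fails. Take $H=\mathbb Z/2$ and $d=0$, and let $E=F=\mathbb R^2$, with $H$ changing the sign of the second coordinate. Put
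$$
s(x,y)=\bigl(0,\ y\,(y^2-\varrho(x))\bigr),
$$
where $\varrho\ge0$ vanishes exactly on a Cantor set. In the resulting chart, the double covers form an interval. The closure of the curves with trivial stabilizer meets this interval in the Cantor set.

The anti-self-duality equation is quadratic, and its obstruction maps can be chosen real analytic. So Theorem 5.2 has no literal analogue for instantons. Nevertheless, the question of [DR, §5.3] has a negative answer. The example uses the well-known representation variety of the trefoil group [Kl].

**Proposition 5.8.** *Let $X$ be a closed oriented four-manifold with $\pi_1(X)=\langle a,b\mid a^2=b^3\rangle$. For every Riemannian metric, the orbit type partition of the moduli space of anti-self-dual connections on the trivial $\mathrm{SU}(2)$-bundle violates the frontier condition.*

*Proof.* These connections are flat, so the moduli space is $\operatorname{Hom}(\pi_1(X),\mathrm{SU}(2))/\mathrm{SU}(2)$. The representations $a\mapsto\zeta^3$, $b\mapsto\zeta^2$, with $\zeta\in\mathrm U(1)\setminus\{\pm1\}$, all have the same orbit type. Indeed, $H_1(X;\mathbb Z)=\mathbb Z$, so they are represented by diagonal connections on the trivial bundle, and their stabilizer is the group of constant diagonal gauge transformations.

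An irreducible representation sends the central element $a^2$ to $\pm1$. The value $+1$ would force $a\mapsto\pm1$, and the representation would be abelian. So $a^2\mapsto-1$ on the closure of the irreducible piece. This closure therefore misses the abelian representations with $\zeta^6\neq-1$.

On the other hand, for a unit imaginary quaternion $\nu\neq\pm i$, the representation $a\mapsto i$, $b\mapsto\cos\frac\pi3+\nu\sin\frac\pi3$ is irreducible. As $\nu\to i$, it converges to the abelian representation with $\zeta=e^{i\pi/6}$. $\square$

## 6 Outlook

For pseudoholomorphic immersions in dimension at least six, the Kuranishi normal form cannot be improved. No identity holds among the higher-order terms of the obstruction map other than those imposed by equivariance. The following problems are not settled here.

1. Which real analytic germs occur for instantons or monopoles on a fixed bundle over a fixed four-manifold? Our construction uses the freedom to choose a smooth nonlinearity, which those equations do not offer.
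2. At branched covers and at nodal curves, the stabilizer may have fixed points on the domain, and gluing parameters enter. We have not classified the charts there.
3. Theorem 5.5 prescribes the entire moduli space for one class of virtual dimension zero. A global description of the possible moduli spaces of lines in $\mathbb{CP}^3$ remains open.

## Appendix: Standard results

The following facts are used without proof.

**(A1)** A real linear Cauchy–Riemann operator on a complex vector bundle $N$ over a surface $\Sigma$ has real index $2\deg N+\chi(\Sigma)\operatorname{rank}N$. If $N$ is a line bundle, a non-zero solution has isolated zeros, each of positive multiplicity. Hence the operator is injective if $\deg N<0$ and surjective if $\deg N>-\chi(\Sigma)$. If $\deg N\ge0$, its kernel has dimension at most $2\deg N+2$. See [MS2, §2.3 and Appendix C].

**(A2)** Pull an elliptic operator of index $d$ back by an unbranched Galois covering with finite group $H$. Then $[\ker]-[\operatorname{coker}]=d\,[\mathbb RH]$. This follows from the Lefschetz formula [AB], since the non-trivial elements of $H$ have no fixed points.

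**(A3)** A neighborhood of a compact symplectic submanifold is determined, up to symplectomorphism, by the induced form and the symplectic normal bundle. On a closed manifold, a path of cohomologous symplectic forms is induced by an isotopy. A compatible almost complex structure given near a closed subset extends to the whole manifold. See [MS1].
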